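# Injectivity of Deep Random ReLU Networks at Optimal Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep generative networks serve as priors in inverse problems, and the latent code of a signal is identifiable only if the network is injective. A single ReLU layer with Gaussian weights is injective once it expands the dimension by a constant factor. For deep networks, however, the known guarantees require an expansion that grows at least polynomially with the depth. In this paper we determine the required width up to a constant factor. A Gaussian ReLU network with a $k$-dimensional input and $d$ layers of width $n$ is injective with high probability once $n\gtrsim k+\log d$, and this order is necessary. Thus one constant expansion, in the first layer, suffices for exponentially many layers. We also show that, for any symmetric weight distribution with a density, the expected number of activation regions of a deep network is at most that of a single layer with the same total number of neurons. Equality holds up to an exponentially small relative error when the layers are wide.

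## 1 Introduction

We consider the problem of deciding whether a latent code $x\in\mathbb R^k$ is determined by the output of the network
$$
G(x)=\mathrm{relu}(W_d\cdots \mathrm{relu}(W_2\,\mathrm{relu}(W_1x))\cdots).
$$
Here $\mathrm{relu}(t)=\max(t,0)$ acts entrywise, the matrices $W_i\in\mathbb R^{n_i\times n_{i-1}}$ are random, and $n_0=k$. Such networks are the standard model in the theory of inverse problems with generative priors [BJPD17, HV18]. If $G$ is not injective, no algorithm can recover every code, even from a complete and noiseless observation.

Puthawala et al. [PKL+22] showed that one Gaussian layer is injective if it expands the dimension by a sufficiently large constant. Applied layer by layer, this requires an output dimension exponential in $d$. The closest work to ours is that of Paleka [Pal21], who proved that an expansion polynomial in $d$ suffices and connected injectivity to the contraction of angles in deep networks. To our knowledge, it has remained open whether the ratio of width to input dimension has to grow with the depth at all.

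Our starting point is the analysis of denoising by Heckel, Huang, Hand and Voroninski [HHHV18], which builds on [HV18]. That paper controls a random network at all inputs simultaneously. It treats the range as a finite union of low-dimensional subspaces indexed by activation patterns, and it tracks all angles through a deterministic contraction map. Both steps become more expensive with depth: the bound on the number of patterns is at least exponential in $d$, and the angle estimate needs every layer to expand. We develop versions of both steps that survive at large depth.

**Contributions:** We first give a simple result that holds for every symmetric weight distribution with a density. A deep network with $N$ neurons has, in expectation, no more activation regions than an arrangement of $N$ hyperplanes, and essentially as many if its layers are wide. This already gives injectivity at width $O(k\log (2d))$.

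Our main result is for Gaussian weights. The smallest common width $n^*(k,d)$ at which $G$ is injective with probability at least $1/2$ obeys
$$
n^*(k,d)\asymp k+\log d,
$$
where $\asymp$ hides only numerical constants. Moreover, after a bounded number of initial layers, the width may drop to $(4+\epsilon)k$. The proof shows that a Gaussian ReLU layer maps a narrow cone to a narrow cone, even when the layer does not expand.

**Related work:** For one layer, Maillard et al. [MBB+23] relate injectivity to a spherical perceptron and predict a threshold near $n_1=6.7k$. Stojnic [Sto24] evaluates upper bounds for networks with a few layers and observes that the additional expansion needed per layer falls quickly. Algorithmic recovery guarantees are known under constant expansion per layer [DRZ20], and for non-expansive networks whose widths exceed $k$ by a factor exponential [JLPY21] or polynomial [Coc22] in the depth.

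The number of activation regions can be exponential in $d$ [MPCB14]. For random networks, Hanin and Rolnick [HR19] bound the expected number per unit volume by $(TN)^k/k!$, where $T$ depends on the bias density and on moments of the gradients. Our count is global, has no such constant, and comes with a matching lower bound.

## 2 Background on injectivity of shallow and deep networks

We write $G_i$ for the map computed by the first $i$ layers, with $G_0(x)=x$. A neuron is *active* at $x$ if its output is positive. Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $t_+=\max(t,0)$, and $t_-=\max(-t,0)$.

A layer loses information when too few of its neurons are active. For example, suppose that $n_1<2k$, and pick $x$ orthogonal to no nonzero row of $W_1$. At one of $\pm x$, fewer than $k$ neurons are active. Near that point $G_1$ is linear with rank less than $k$. Hence
$$
G \text{ is injective only if } n_1\ge 2k. \tag{1}
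$$

Conversely, a layer only has to be injective on the range of the preceding layers, and this range is a finite union of pieces of dimension at most $k$. This gives the following criterion, a general-position argument of the kind used in [Pal21, PKL+22].

**Lemma 1.** *Suppose that the weights are independent and have densities. Almost surely, the following holds: if every nonzero input activates at least $2k$ neurons in every layer, then $G$ is injective.*

A fixed input activates about half of the neurons in each layer. The difficulty is to control all inputs. At common width $n$, a union bound over the worst-case number $(en/k)^{kd}$ of activation patterns requires $n\gtrsim kd\log d$.

## 3 Injectivity via counting activation patterns

Let $N=n_1+\dots+n_d$. A *pattern* $s\in\{0,1\}^N$ assigns a bit to each neuron. Its *activation region* $R_s$ is the set of inputs at which the neurons with bit $1$ have positive pre-activation and those with bit $0$ have negative pre-activation. Let
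$$
\mathsf C(N,k)=2\sum_{j=0}^{k-1}\binom{N-1}{j}
$$
be the number of cells cut out by $N$ hyperplanes through the origin of $\mathbb R^k$ in general position.

**Proposition 2.** *Suppose that the weights are independent, symmetric about zero, and have densities. Every pattern obeys*
$$
\mathbb P[R_s\ne\emptyset]\le 2^{-N}\mathsf C(N,k),
$$
*with equality if $s$ has at least $k$ ones in each of the first $d-1$ layers. Consequently,*
$$
\prod_{i=1}^{d-1}\mathbb P[\mathrm{Bin}(n_i,\tfrac12)\ge k]\ \le\ \frac{\mathbb E\,\#\{s:R_s\neq\emptyset\}}{\mathsf C(N,k)}\ \le\ 1 .
$$
*If the neurons also have independent symmetric biases with densities, the same statements hold with $\sum_{j=0}^k\binom Nj$ in place of $\mathsf C(N,k)$.*

The left-hand side is at least $1-\sum_ie^{-n_i/8}$ when all $n_i\geq4k$. For wide layers, the expected number of regions is therefore essentially independent of the weight distribution and of how the neurons are arranged in layers.

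**Corollary 3.** *Let the weights be as in Proposition 2, with no biases, and let $n_1=\dots=n_d=n$. If $n\ge Kk\log(2d)$ for a numerical constant $K$, then $G$ is injective with probability at least $1-e^{-n/16}$.*

The proofs are in Appendix A. Since the count in Proposition 2 is tight, the factor $\log d$ cannot be removed by counting patterns more carefully. In the rest of the paper we remove it by a geometric argument.

## 4 Main results

From now on the matrices $W_i$ are independent, with i.i.d. $\mathcal N(0,2/n_i)$ entries, and there are no biases. The choice of variances does not affect injectivity.

**Theorem 4.** *Let $n_1=\dots=n_d=n$. There are numerical constants $K_1,K_2,K_3>0$ such that the following holds for all $k,d\ge1$.*

*A. If $n\ge K_1k$, then $G$ is injective with probability at least $1-de^{-K_2n}$.*

*B. If $n<2k$, then $G$ is not injective. For every $n$, it is injective with probability at most $\exp(-d2^{-n})$.*

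*In particular,*
$$
\max(2k,\log_2d)\le n^*(k,d)\le K_3(k+\log d).
$$

Thus, at one fixed ratio $n/k$, injectivity persists up to a depth exponential in $k$. Part A follows from a more general result, in which only the first few layers need a large constant.

**Theorem 5.** *For every $\epsilon\in(0,1)$ there are $T\in\mathbb N$ and $C,c>0$, depending only on $\epsilon$, with the following property. Suppose that $d\ge T$ and*
$$
Ck\le n_1\le\dots\le n_T,\qquad (4+\epsilon)k\le n_{T+1}\le\dots\le n_d .
$$
*Then, with probability at least $1-C\sum_{i=1}^de^{-cn_i}$, the network $G$ is injective and*
$$
\angle\big(G_i(x),G_i(x')\big)\le\epsilon\quad\text{for all nonzero }x,x'\text{ and all }T\le i\le d .
$$

The constant $4$ is below the threshold predicted for a single layer, and it is within a factor of two of the best possible. Indeed, suppose that $n_i\le(2-\epsilon)k$ for some $i$, with $k$ large. With high probability a fixed nonzero input activates fewer than $k$ neurons in that layer. Then $G_i$ either vanishes at that input or is linear of rank less than $k$ near it.

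We have not optimized the constants, and we do not determine the sharp value of $K_1$. The theorems concern uniqueness of the code. They do not provide a condition number or an efficient inversion algorithm.

### 4.1 The Narrow Cone Condition (NCC)

Since $G_i$ is positively homogeneous, its range is a cone. We describe it by a cross-section. Fix a unit vector $x_*\in\mathbb R^k$ and put $e_i=G_i(x_*)/\|G_i(x_*)\|$. Provided that $e_i$ is defined and $\langle e_i,G_i(x)\rangle>0$ for all unit $x$, let
$$
V_i=\left\{\frac{G_i(x)}{\langle e_i,G_i(x)\rangle}-e_i:\ \|x\|=1\right\}\subset e_i^\perp .
$$
This set is compact and contains $0$. For a compact set $V$, define its radius and Gaussian width by
$$
\mathrm{rad}(V)=\max_{v\in V}\|v\|,\qquad w(V)=\mathbb E\max_{v\in V}\langle z,v\rangle,\quad z\sim\mathcal N(0,I).
$$
We say that a compact set $V\ni0$ satisfies the *Narrow Cone Condition* $\mathrm{NCC}(r,m)$ if
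$$
\mathrm{rad}(V)\le r\qquad\text{and}\qquad w(V)\le r^5\sqrt m .
$$
The condition involves neither the dimension of $V$ nor its number of linear pieces. In our argument it replaces the Weight Distribution Condition of [HV18, HHHV18], which a square layer cannot satisfy with a small constant.

### 4.2 Sketch of proof of Theorem 5

For fixed inputs, a wide layer approximately maps an angle $\theta$ to
$$
g(\theta)=\arccos\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},
$$
the map used in [HV18, HHHV18]. For a bounded number $T$ of layers, a net argument makes this uniform, and $V_T$ satisfies the NCC (Lemma 6).

We then show that a layer with $m$ neurons preserves $\mathrm{NCC}(r,m)$, except with probability exponentially small in $m$ (Lemma 7). Put $\omega=r^5$. Angle contraction reduces the radius by a relative amount of order $r$, which exceeds the fluctuations allowed by the bound on the Gaussian width.

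The Gaussian width itself is more delicate, because any constant loss per layer would compound. We replace the neurons, one at a time, by linear neurons that are switched on by fair coins. For the linear layer, passing to the new cross-section increases the width by a relative amount $O(\omega^2)$. An exchange inequality shows that the ReLU layer does better than the linear one by a relative amount of order $\omega$ (Lemma 8). For small $\omega$ the gain exceeds the loss.

Finally, every point of a narrow cone activates nearly half of the next layer, so Lemma 1 applies.

## 5 Application to compressed sensing

Suppose that we observe only $MG(x)$, where $M\in\mathbb R^{2k\times n_d}$ has i.i.d. Gaussian entries and is independent of $G$. All differences $G(x)-G(x')$ lie in finitely many subspaces of dimension at most $2k$, and almost surely $M$ is injective on each of them. Hence, under the assumptions of Theorem 4A or Theorem 5 and with the same probability, $2k$ measurements determine every latent code.

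## A Proofs for Sections 2 and 3

### A.1 Proof of Lemma 1

Condition on $W_1,\dots,W_{i-1}$. At every input, $G_{i-1}$ agrees with one of finitely many linear maps. The differences $G_{i-1}(x)-G_{i-1}(x')$ therefore lie in finitely many subspaces of dimension at most $2k$. The rows of $W_i$ are independent and have densities. So, almost surely, no $2k$ rows annihilate a common nonzero vector in any of these subspaces. We work on this event for all $i$.

Suppose that $x\neq x'$ and $G(x)=G(x')$, with $x\ne0$ without loss of generality. Let $i\ge1$ be the first layer with $G_i(x)=G_i(x')$. Every row of $W_i$ that is active at $x$ annihilates the nonzero vector $G_{i-1}(x)-G_{i-1}(x')$. Hence fewer than $2k$ rows are active, contrary to the hypothesis. ∎

### A.2 Proof of Proposition 2

We combine Wendel's symmetry argument [Wen62] with a sign change of the weights. Similar sign changes are used for a single fixed input in [HN20].

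Fix $s$. Let $D_i$ be the diagonal matrix holding the bits of layer $i$, and put
$$
U_i=W_iD_{i-1}W_{i-1}\cdots D_1W_1\in\mathbb R^{n_i\times k}.
$$
Stack these matrices into $U\in\mathbb R^{N\times k}$. By induction on the layers, $x\in R_s$ if and only if $Ux$ lies in the open orthant with signs $2s-1$.

Let $E_1,\dots,E_d$ be arbitrary diagonal sign matrices, and let $E_0=I$. The substitution $W_i\mapsto E_iW_iE_{i-1}$ preserves the joint law of the weights. Since $E_iD_iE_i=D_i$, it maps $U_i$ to $E_iU_i$. Thus the range of $U$ meets each of the $2^N$ open orthants with the same probability, and
$$
\mathbb P[R_s\neq\emptyset]=2^{-N}\,\mathbb E\,\#\{\text{open orthants that meet the range of }U\}.
$$
By Schläfli's formula [Wen62], this number of orthants is at most $\mathsf C(N,k)$. Equality holds if the rows of $U$ are in general position, meaning that any $k$ or fewer of them are linearly independent.

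Suppose that $s$ has at least $k$ ones in each of the first $d-1$ layers. The rows of $U_1$ are independent and have densities on $\mathbb R^k$. If $D_{i-1}U_{i-1}$ has rank $k$, the same is true of the rows of $U_i$, conditionally on the earlier layers. For $i<d$ it follows that $D_iU_i$ has rank $k$ almost surely. By induction, each row of $U$ has a density conditionally on the preceding rows, so the rows are almost surely in general position. Summing over $s$ gives the two-sided bound.

With biases $b_i$, use the affine maps $U_1(x)=W_1x+b_1$ and $U_i(x)=W_iD_{i-1}U_{i-1}(x)+b_i$, and also substitute $b_i\mapsto E_ib_i$. An arrangement of $N$ affine hyperplanes has at most $\sum_{j\le k}\binom Nj$ cells, with equality in general position [Mat02, Section 6.1]. Under the same condition on $s$, the coefficient vector of each affine form has a conditional density on $\mathbb R^{k+1}$. The rest of the argument is unchanged. ∎

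### A.3 Proof of Corollary 3

Suppose that some $x\neq0$ activates fewer than $2k$ neurons in some layer, and let $i$ be the first such layer. Consider the network $G_i$ and the pattern $s$ that records which of its neurons are active at $x$.

The earlier layers of $s$ have at least $2k$ ones. Almost surely, the matrix $U$ of every such pattern has rows in general position. The rows that vanish at $x$ therefore number at most $k-1$ and are linearly independent. A small perturbation of $x$ makes all of them negative and preserves the other signs. Hence $R_s\neq\emptyset$.

By Lemma 1, Proposition 2 and Hoeffding's inequality, for $n\ge8k$,
$$
\mathbb P[G\text{ is not injective}]\le\sum_{i=1}^d\mathsf C(in,k)\,\mathbb P[\mathrm{Bin}(n,\tfrac12)<2k]\le d\Big(\frac{edn}{k}\Big)^ke^{-n/8}.
$$
This is at most $e^{-n/16}$ if $n\ge Kk\log(2d)$ and $K$ is large enough. ∎

## B Proofs of Theorems 4 and 5

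### B.1 Preliminaries

Below, $K$ denotes a numerical constant that may change from line to line, and $c_0,c_1,c_2$ are fixed positive numerical constants. Positive constants $C_r,c_r$ depend only on $r$ and may also change. We use the following standard facts [Ver18].

* **Gaussian concentration.** An $L$-Lipschitz function $f$ of a standard Gaussian vector obeys $\mathbb P[|f-\mathbb Ef|>t]\le2e^{-t^2/(2L^2)}$ and $\mathrm{Var}f\le L^2$.
* **Chevet–Gordon inequality.** If $A$ is a standard Gaussian matrix with $m$ rows, then $\mathbb E\max_{v\in V}\|Av\|\le\sqrt m\,\mathrm{rad}(V)+w(V)$. The maximum is a $\mathrm{rad}(V)$-Lipschitz function of $A$.
* **Sudakov and Dudley inequalities.** If $\mathcal P(V,\eta)$ is the largest size of an $\eta$-separated subset of $V$, then
$$
\log \mathcal P(V,\eta)\le K\frac{w(V)^2}{\eta^2},\qquad w(V)\le K\int_0^{2\,\mathrm{rad}(V)}\sqrt{\log\mathcal P(V,\eta)}\,d\eta .
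$$
* **Bernstein's inequality.** For $0<t\le1$, a sum of $m$ independent variables with subexponential norms at most $L$ deviates from its mean by more than $tLm$ with probability at most $2e^{-t^2m/K}$.

The first lemma establishes the NCC.

**Lemma 6.** *For every $r\in(0,1)$ there are $T,C_r,c_r$, depending only on $r$, such that the following holds. If $C_rk\le n_1\le\dots\le n_T$, then with probability at least $1-C_re^{-c_rn_1}$:*

1. *every nonzero input activates at least $n_i/5$ neurons in each layer $i\le T$;*
2. *$V_T$ is well defined and satisfies $\mathrm{NCC}(r,k)$.*

The second lemma propagates it. Let $V\subset\mathbb R^p$ be compact with $0\in V$, where $p$ is arbitrary. Let $b\in\mathbb R^m$ and $A\in\mathbb R^{m\times p}$ have independent standard Gaussian entries. Define
$$
y(v)=(b+Av)_+,\qquad e'=\frac{b_+}{\|b_+\|},\qquad V'=\left\{\frac{y(v)}{\langle e',y(v)\rangle}-e':v\in V\right\}. \tag{2}
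$$

**Lemma 7.** *There is a numerical constant $r_0>0$ such that the following holds for $0<r\le r_0$. If $V$ satisfies $\mathrm{NCC}(r,m)$, then with probability at least $1-C_re^{-c_rm}$:*

1. *every $y(v)$, $v\in V$, has at least $(\frac12-2\sqrt r)m$ positive entries;*
2. *all denominators in (2) are positive, and $V'$ satisfies $\mathrm{NCC}(r,m)$.*

Its proof rests on the following estimate.

**Lemma 8.** *There is a numerical constant $\gamma>0$ such that the following holds for $r$ below, and $m$ above, suitable numerical constants. Let $V$ satisfy $\mathrm{NCC}(r,m)$, let $\omega=r^5$ and $0\le\tau\le2\omega$, and let $\zeta\sim\mathcal N(0,I_m)$ be independent of $(b,A)$. Then*
$$
H:=\max_{v\in V}\ \langle\zeta-\tau b_+,\ y(v)-y(0)\rangle\qquad\text{obeys}\qquad \mathbb EH\le\frac{m\omega}{\sqrt2}(1-4\gamma\omega).
$$

### B.2 Proof of Theorem 5

Choose $r\le\min(r_0,\epsilon/2)$ so small that $(\frac12-2\sqrt r)(4+\epsilon)\ge2$. Take $T$ from Lemma 6, and take $C\ge10$ large enough for that lemma. On its event, every nonzero input activates at least $2k$ neurons in each of the first $T$ layers, and $V_T$ satisfies $\mathrm{NCC}(r,k)$.

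Let $i>T$ and condition on $W_1,\dots,W_{i-1}$. Suppose that $V_{i-1}$ satisfies $\mathrm{NCC}(r,n_i)$. For $i=T+1$ this holds because $n_{T+1}\ge k$. Set
$$
b=\sqrt{n_i/2}\;W_ie_{i-1},\qquad A=\sqrt{n_i/2}\;W_i\big|_{e_{i-1}^\perp}.
$$
In an orthonormal basis of $e_{i-1}^\perp$, these have independent standard Gaussian entries.

For $x\ne0$, the vector $G_{i-1}(x)$ is a positive multiple of $e_{i-1}+v$ for some $v\in V_{i-1}$, and $v=0$ when $x=x_*$. Hence $G_i(x)$ is a positive multiple of $y(v)$, and (2) gives $e'=e_i$ and $V'=V_i$.

By Lemma 7, except with conditional probability $C_re^{-c_rn_i}$, every nonzero input activates at least $(\frac12-2\sqrt r)n_i\ge2k$ neurons in layer $i$, and $V_i$ satisfies $\mathrm{NCC}(r,n_i)$. For $i<d$ this implies $\mathrm{NCC}(r,n_{i+1})$, so the induction continues.

Summing the failure probabilities and applying Lemma 1 proves injectivity. For $i\ge T$ and $x\neq0$, the vector $G_i(x)$ is within angle $\arctan r\le\epsilon/2$ of $e_i$, which proves the angle bound. ∎

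### B.3 Proof of Theorem 4

For part A, apply Theorem 5 with $\epsilon=1/2$. If $d<T$, first append independent layers, and note that injectivity of the longer network implies injectivity of $G$. The failure probability is at most $CTde^{-cn}$. This is at most $de^{-cn/2}$ if $n\ge K_1k$ and $K_1$ is large enough.

The first claim of part B is (1). For the second, condition on the first $i-1$ layers and suppose that $G_{i-1}(x_*)\neq0$. The pre-activations of layer $i$ at $x_*$ have independent uniform signs, so $G_i(x_*)=0$ with probability $2^{-n}$. Injectivity requires $G(x_*)\ne G(0)=0$, an event of probability $(1-2^{-n})^d\le\exp(-d2^{-n})$. This is less than $1/2$ if $n<\log_2d$. The bounds on $n^*$ follow. ∎

It remains to prove the three lemmas.

### B.4 Proof of Lemma 6

We use two known facts about $g$. First, for fixed nonzero vectors $u,u'$ [CS09],
$$
\mathbb E\langle(W_iu)_+,(W_iu')_+\rangle=\|u\|\|u'\|\cos g(\angle(u,u')). \tag{3}
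$$
Second, $g$ is nondecreasing and $1$-Lipschitz on $[0,\pi]$, and its iterates obey $g^{\circ T}(\pi)\le3\pi/(T+3)$ [HV18, HHHV18].

Let $T\ge20$ be chosen below, and put $\delta=1/(100T)$. By (3) and Bernstein's inequality, layer $i$ multiplies the norms of two fixed nonzero vectors by factors in $1\pm\delta/(2T)$ and maps their angle $\theta$ to within $\delta/(2T)$ of $g(\theta)$. The failure probability is at most $C_Te^{-c_Tn_i}$, with constants depending only on $T$.

Apply this conditionally, layer by layer. For a fixed unit vector $\bar x$, except with probability $C_Te^{-c_Tn_1}$,
$$
\big|\|G_i(\bar x)\|-1\big|\le\delta\quad(i\le T),\qquad \angle(G_T(\bar x),G_T(x_*))\le\frac{3\pi}T+\delta, \tag{4}
$$
and
$$
\text{at least }n_i/4\text{ entries of }W_iG_{i-1}(\bar x)\text{ exceed }\frac1{2\sqrt{n_i}}\quad(i\le T). \tag{5}
$$
For (5), we used that these entries are conditionally independent centered Gaussians with variance at least $1/n_i$, and that a standard Gaussian exceeds $1/2$ with probability more than $0.3$.

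Take a $\delta5^{-T}$-net of the unit sphere with at most $(3\cdot5^T/\delta)^k$ points. If $n_1/k$ is large enough in terms of $T$, then (4) and (5) hold on the whole net, except with probability $C_Te^{-c_Tn_1/2}$. Since $n_{i-1}\le n_i$, we also have $\|W_i\|\le5$ for all $i\le T$, except with probability $2Te^{-n_1/2}$.

On these events, let $x$ be a unit vector and $\bar x$ its nearest net point. In every layer $i\le T$, their pre-activation vectors and their outputs are within distance $\delta$. At most $4\delta^2n_i$ of the neurons in (5) can therefore be inactive at $x$. This proves the first claim.

By (4), we also have $|\|G_T(x)\|-1|\le2\delta$ and
$$
\angle(G_T(x),e_T)\le3\pi/T+3\delta\le10/T .
$$
Thus $\langle e_T,G_T(x)\rangle\ge1/2$ and $\mathrm{rad}(V_T)\le20/T$.

The map $y\mapsto y/\langle e_T,y\rangle$ is $10$-Lipschitz on $\{y:\|y\|\le2,\ \langle e_T,y\rangle\ge1/2\}$. So $V_T$ is the image of the unit sphere of $\mathbb R^k$ under a $10\cdot5^T$-Lipschitz map. Dudley's inequality gives
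$$
w(V_T)\le K\int_0^{40/T}\sqrt{k\log(30\cdot5^T/\eta)}\,d\eta\le K\sqrt{k/T}.
$$
Choose $T$ so that $20/T\le r$ and $K/\sqrt T\le r^5$. ∎

### B.5 Proof of Lemma 7

By enlarging $C_r$, we may assume that $m$ is large in terms of $r$. Call an event *likely* if it has probability at least $1-C_re^{-c_rm}$. Put
$$
\omega=r^5,\qquad B=\|b_+\|,\qquad u(v)=y(v)-y(0),\qquad D(v)=\langle e',y(v)\rangle .
$$

**Step 1: Active neurons and denominators.** The following events are likely:
$$
|2B^2/m-1|\le\omega^3,\qquad\|b\|\le2\sqrt m,\qquad\#\{j:b_j>\sqrt r\}\ge(\tfrac12-\sqrt r)m, \tag{6}
$$
$$
\max_{v\in V}\|Av\|\le2r\sqrt m,\qquad\min_{v\in V}\langle e',Av\rangle\ge-2\omega\sqrt m. \tag{7}
$$
Here (6) follows from Bernstein's inequality. The first bound in (7) follows from the Chevet–Gordon inequality and concentration. For the second, condition on $b$. Then $A^{t}e'$ is standard Gaussian, and $\max_v\langle-A^te',v\rangle$ is an $r$-Lipschitz function of it with mean at most $\omega\sqrt m$.

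By (7), at most $4rm$ entries of $Av$ have magnitude at least $\sqrt r$. Together with (6), this proves the first claim for $r\le1/16$. Since $e'$ has nonnegative entries,
$$
D(v)\ge\langle e',b+Av\rangle\ge B-2\omega\sqrt m\ge(1-4\omega)\sqrt{m/2}\ge\sqrt m/2. \tag{8}
$$

**Step 2: The radius.** For independent standard Gaussian scalars $\beta,z$, let
$$
f(\rho)=\mathbb E\big((\beta+\rho z)_+-\beta_+\big)^2 .
$$
This function is nondecreasing in $\rho\ge0$, and $\mathbb E\|u(v)\|^2=mf(\|v\|)$.

Put $X=(\beta+rz)_+-\beta_+$ and $X'=rz-X$. Negating $(\beta,z)$ shows that $X'$ has the law of $-X$. Also $XX'\ge0$, because $X$ lies between $0$ and $rz$. On the event $\{z\ge1,\ -2r/3\le\beta\le-r/3\}$, which has probability at least $r/K$, both $X$ and $X'$ are at least $r/3$. Expanding $r^2=\mathbb E(X+X')^2$ gives
$$
f(r)=r^2/2-\mathbb EXX'\le r^2/2-c_2r^3 . \tag{9}
$$
This is the local form of angle contraction.

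Let $V^\circ$ be a maximal $r^3$-separated subset of $V$. Sudakov's inequality gives $\log|V^\circ|\le Kr^4m$. The entries of $u(v)$ are independent and obey $|u_j(v)|\le|(Av)_j|$, so their squares have subexponential norm at most $Kr^2$. Apply Bernstein's inequality with $t$ a large numerical multiple of $r^2$, and take a union bound. It is then likely that
$$
\|u(v^\circ)\|^2\le m\,(r^2/2-c_2r^3+Kr^4)\quad\text{for all }v^\circ\in V^\circ .
$$

The set $\{v-v':v,v'\in V,\ \|v-v'\|\le r^3\}$ has radius at most $r^3$ and Gaussian width at most $2r^5\sqrt m$. It is therefore likely that $\|A(v-v')\|\le2r^3\sqrt m$ throughout this set. Since $\|u(v)-u(v')\|\le\|A(v-v')\|$, we obtain, for small $r$,
$$
\max_{v\in V}\|u(v)\|\le r\sqrt{m/2}\,(1-c_2r/2). \tag{10}
$$
The vector $y(v)-D(v)e'$ is the projection of $u(v)$ onto the orthogonal complement of $e'$. By (8) and (10),
$$
\mathrm{rad}(V')\le r\,\frac{1-c_2r/2}{1-4r^5}\le r .
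$$

**Step 3: The Gaussian width.** Apply Lemma 8 with $\tau=\sqrt2\,\omega(1-\gamma\omega)$, and put $h(b,A)=\mathbb E_\zeta H$. We have $h\ge0$ because $0\in V$.

We first show that $h$ concentrates. Let $\Omega$ be the set of pairs $(b,A)$ with $\|b\|\le2\sqrt m$ and $\max_v\|Av\|\le2r\sqrt m$. Take two pairs $(b,A),(\tilde b,\tilde A)\in\Omega$ and a point $v\in V$, with corresponding vectors $u,\tilde u$. Then $\|u-\tilde u\|\le2\|b-\tilde b\|+r\|A-\tilde A\|_F$, and
$$
|\langle\zeta-\tau b_+,u\rangle-\langle\zeta-\tau\tilde b_+,\tilde u\rangle|\le\tau\|b-\tilde b\|\|u\|+(\|\zeta\|+\tau\|\tilde b\|)\|u-\tilde u\| .
$$
Hence $h$ is $K\sqrt m$-Lipschitz on $\Omega$. Extend $h|_\Omega$ to the whole space with the same Lipschitz constant, and let $\mu$ be the mean of the extension. The event
$$
\mathcal E=\{(b,A)\in\Omega,\ |h-\mu|\le\omega^3m\}
$$
is likely. Since $h\ge0$, we have $\mathbb EH\ge\mathbb P[\mathcal E](\mu-\omega^3m)$. As $\mathbb EH\le m$ and $m$ is large, this gives $\mu\le\mathbb EH+2\omega^3m$. On $\mathcal E$ and (6), for small $r$, we conclude that
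$$
h\le\frac{m\omega}{\sqrt2}(1-4\gamma\omega)+3\omega^3m\le\frac{m\omega}{\sqrt2}(1-\gamma\omega)(1-\omega^3)\le\tau B^2 . \tag{11}
$$

Now fix $(b,A)$ in all of the events above, and consider
$$
\Psi(\zeta)=\max_{v\in V}\langle\zeta-\tau b_+,y(v)\rangle=H+\langle\zeta,b_+\rangle-\tau B^2 .
$$
By (11), $\mathbb E_\zeta\Psi\le0$. By (6) and (10), $\|y(v)\|\le\sqrt m$, so $\Psi$ is $\sqrt m$-Lipschitz. Therefore $\mathbb E_\zeta\Psi_+\le\sqrt{\mathrm{Var}\,\Psi}\le\sqrt m$.

For each $v$ we have $\langle\zeta,y(v)\rangle\le\tau BD(v)+\Psi$. Dividing by $D(v)$, and using (8) and $\mathbb E\langle\zeta,e'\rangle=0$, yields
$$
w(V')=\mathbb E_\zeta\max_{v\in V}\frac{\langle\zeta,y(v)\rangle}{D(v)}\le\tau B+2\le\omega\sqrt m\,(1-\gamma\omega)(1+\omega^3)+2\le\omega\sqrt m .
$$
The last step holds because $r$ is small and $m$ is large in terms of $r$. ∎

### B.6 Proof of Lemma 8

We exchange one neuron at a time, as in Lindeberg's method and in the proof of the Ledoux–Talagrand contraction principle [LT91]. We need the following inequality, which keeps track of what is gained in each exchange. All maxima below are over $V$.

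**Lemma 9.** *Let $F,Q$ be continuous functions on $V$, and let $M(t)=\max(F+tQ)$. Then*
$$
M(0)+M(1)-\max(F+Q_+)-\max(F-Q_-)\ \ge\ \big[\min\{M(0),M(1)\}-M(\tfrac12)\big]_+ .
$$

*Proof.* Pointwise, $F+Q_+$ is the larger of $F$ and $F+Q$. Hence $\max(F+Q_+)$ is the larger of $M(0)$ and $M(1)$, and the left-hand side equals $\min\{M(0),M(1)\}-\max(F-Q_-)$. Moreover, $F-Q_-\le F+tQ$ for all $t\in[0,1]$. Thus $\max(F-Q_-)$ is at most each of $M(0)$, $M(\frac12)$ and $M(1)$. ∎

Write $w=w(V)$.

**Step 1: Orienting the neurons.** Let $\beta_j=|b_j|$ and $\xi_j=1_{\{b_j>0\}}$. Multiply $\zeta_j$ and the $j$th row of $A$ by the sign of $b_j$, and call the results $\tilde\zeta_j$ and $a_j$. All the variables $\xi_j,\beta_j,\tilde\zeta_j,a_j$ are independent. The $\xi_j$ are fair bits, and $\tilde\zeta_j,a_j$ are standard Gaussian. Put
$$
\lambda_j=\tilde\zeta_j-\tau\beta_j,\qquad q_j(v)=\beta_j+\langle a_j,v\rangle .
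$$
Consider the $j$th term of the inner product defining $H$. If $\xi_j=1$, it equals $\lambda_j((q_j)_+-\beta_j)$. If $\xi_j=0$, it equals $-(\lambda_j+\tau\beta_j)(q_j)_-$, which is at most $-\lambda_j(q_j)_-$. Therefore $H\le\max\sum_jP_j$, where
$$
P_j(v)=L_j(v)+(2\xi_j-1)\lambda_j\,(q_j(v))_-,\qquad L_j(v)=\xi_j\lambda_j\langle a_j,v\rangle .
$$
Note that $\mathbb EP_j(v)=0$ for every $v$.

**Step 2: Comparison with a linear layer.** Define
$$
F_j=\sum_{i<j}L_i+\sum_{i>j}P_i,\qquad\Gamma_j=\mathbb E_{\xi_j}\big[\max(F_j+L_j)-\max(F_j+P_j)\big].
$$
For $Q=\lambda_jq_j$, the functions $\lambda_j(q_j)_+$ and $-\lambda_j(q_j)_-$ are $Q_+$ and $-Q_-$, in an order determined by the sign of $\lambda_j$. The constants $-\lambda_j\beta_j$ cancel in $\Gamma_j$. So $2\Gamma_j$ is exactly the left-hand side in Lemma 9 with $F=F_j$. In particular, $\Gamma_j\ge0$.

Given the $\xi_j$ and $\lambda_j$, the vector $\sum_j\xi_j\lambda_ja_j$ is Gaussian with covariance $(\sum_j\xi_j\lambda_j^2)I$. Also $\mathbb E\xi_j\lambda_j^2=(1+\tau^2)/2$. Telescoping and Jensen's inequality give
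$$
\mathbb EH\le\mathbb E\max\sum_{j=1}^mP_j\le\sqrt{\frac{m(1+\tau^2)}2}\;w-\sum_{j=1}^m\mathbb E\Gamma_j . \tag{12}
$$
If $w<\omega\sqrt m/2$, this already proves the lemma for small $r$. We assume from now on that $w\ge\omega\sqrt m/2$, and we bound $\mathbb E\Gamma_j$ from below for $j\ge0.99m$.

Fix such a $j$ and drop the index from $a_j,\beta_j,\lambda_j$. Let $R=\sum_{i>j}P_i$. The argument for (12), applied to these $m-j$ neurons, gives
$$
\mathbb E\max R\le0.1\sqrt m\,w. \tag{13}
$$
Let $S^2=\sum_{i<j}\xi_i\lambda_i^2$. Its mean lies in $[0.49m,0.51m]$ and its variance is at most $Km$. For large $m$, we thus have $S\in[\sqrt m/2,\sqrt m]$ with probability at least $1/2$.

In Steps 3–5 we condition on a value $S=s$ in this interval. In distribution,
$$
F_j(v)=R(v)+s\langle z,v\rangle,
$$
where $z$ is standard Gaussian and $R$, $z$, $a$ and $(\lambda,\beta)$ are independent.

**Step 3: The gain is quadratic in a second difference.** For $t\in\mathbb R$, put
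$$
\Delta(t)=\max\big(F_j+t\langle a,\cdot\rangle\big)-\max F_j,\qquad\kappa(t)=\tfrac12\Delta(t)-\Delta(t/2).
$$
Since $\Delta$ is convex and $\Delta(0)=0$, we have $\kappa\ge0$. In Lemma 9 we have $M(t)=M(0)+\Delta(t\lambda)+t\lambda\beta$. Writing a minimum of two numbers as their average minus half their distance gives
$$
\Gamma_j\ge\tfrac12\big[\kappa(\lambda)-\tfrac12|\Delta(\lambda)+\lambda\beta|\big]_+ .
$$

The pair $(\lambda,\beta)$ has density $\pi^{-1}\exp(-\beta^2/2-(\lambda+\tau\beta)^2/2)$ on $\{\beta>0\}$. This is at least a numerical constant $c_0$ when $1\le|\lambda|\le2$ and $0<\beta\le3$. Negating $a$ shows that the processes $\Delta(t)$ and $\Delta(-t)$ have the same law. We may therefore replace the region of negative $\lambda$ by a region of negative $\beta$:
$$
\mathbb E\Gamma_j\ge\frac{c_0}2\int_1^2\mathbb E\int_{-3}^3\big[\kappa(\lambda)-\tfrac12|\Delta(\lambda)+\lambda\beta|\big]_+\,d\beta\,d\lambda .
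$$
Let $\mathcal A_\lambda=\{|\Delta(\lambda)|\le1,\ \kappa(\lambda)\le1\}$. On this event the integrand is a triangular function of $\beta$ supported in $[-3,3]$. Its integral is $2\kappa(\lambda)^2/\lambda\ge\kappa(\lambda)^2$. By Jensen's inequality,
$$
\mathbb E\Gamma_j\ge\frac{c_0}2\inf_{1\le\lambda\le2}\big(\mathbb E[\kappa(\lambda)1_{\mathcal A_\lambda}]\big)^2 . \tag{14}
$$

**Step 4: The mean of the second difference.** The function $\phi(t)=\mathbb E\max(R+t\langle z,\cdot\rangle)$ is convex. Since $R$ is centered, Jensen's inequality gives $\phi(s)\ge sw$. By (13), $\phi(0)\le sw/5$. Hence every subgradient of $\phi$ at a point $t\ge s$ is at least $4w/5$.

Let $s_t=\sqrt{s^2+t^2}$. As $sz+ta$ has the law of $s_tz$, we have $\mathbb E\Delta(t)=\phi(s_t)-\phi(s)$. For $s\ge3$, the second derivative of $t\mapsto s_t$ is $s^2/s_t^3\ge1/(2s)$ on $[0,2]$. Therefore, for $1\le\lambda\le2$,
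$$
s_\lambda+s-2s_{\lambda/2}\ge\frac1{8s}.
$$
A supporting line of $\phi$ at $s_{\lambda/2}$ now gives
$$
\mathbb E\kappa(\lambda)=\frac{\phi(s_\lambda)+\phi(s)-2\phi(s_{\lambda/2})}2\ge\frac12\cdot\frac{4w}5\cdot\frac1{8s}\ge\frac\omega{40}. \tag{15}
$$

**Step 5: Truncation.** For $0\le t\le2$, let $v_t$ be the lexicographically smallest maximizer of $R+\langle sz+ta,\cdot\rangle$. Optimality of $v_0$ and $v_t$ gives
$$
t\langle a,v_0\rangle\le\Delta(t)\le t\langle a,v_t\rangle .
$$
The point $v_0$ is independent of $a$, so $\langle a,v_0\rangle$ has $L^6$ norm at most $Kr$.

For the upper bound, set $z'=(sz+ta)/s_t$ and $a'=(sa-tz)/s_t$. These are independent standard Gaussian vectors, and $a=(tz'+sa')/s_t$. Hence
$$
|\langle a,v_t\rangle|\le\frac2s\max_{v\in V}|\langle z',v\rangle|+|\langle a',v_t\rangle| .
$$
The point $v_t$ is a function of $(R,z')$, so it is independent of $a'$, and the last term has $L^6$ norm at most $Kr$. Since $0\in V$, the maximum has mean at most $2w$. By concentration, its $L^6$ norm is at most $2w+Kr$. As $w/s\le2r^5$, we conclude that $\|\Delta(t)\|_{L^6}\le Kr$.

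Put $Y=|\Delta(\lambda)|+|\Delta(\lambda/2)|$. Then $\kappa(\lambda)\le Y$, and $Y>1$ outside $\mathcal A_\lambda$. Thus
$$
\mathbb E[\kappa(\lambda)1_{\mathcal A_\lambda^c}]\le\mathbb EY^6\le Kr^6\le\omega/80
$$
for small $r$. Together with (15), this gives $\mathbb E[\kappa(\lambda)1_{\mathcal A_\lambda}]\ge\omega/80$.

**Step 6: Conclusion.** Insert this bound into (14) and remove the conditioning on $S$, using $\Gamma_j\ge0$. For each of the at least $m/100$ indices $j\ge0.99m$, we obtain
$$
\mathbb E\Gamma_j\ge\frac{c_0}4\Big(\frac{\omega}{80}\Big)^2 .
$$
Hence $\sum_j\mathbb E\Gamma_j\ge c_1m\omega^2$. Since $w\le\omega\sqrt m$ and $\tau\le2\omega$, inequality (12) yields
$$
\mathbb EH\le\frac{m\omega}{\sqrt2}(1+2\omega^2)-c_1m\omega^2\le\frac{m\omega}{\sqrt2}(1-c_1\omega)
$$
for small $r$. This proves Lemma 8 with $\gamma=c_1/4$. ∎
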